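\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Hc}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
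\newcommand{\pp}{\mathsf p}
\newcommand{\km}{k_{\max}}

\title[The third critical field under magnetic steps]{The third critical field under magnetic steps, without a spectral assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg--Landau functional in a smooth planar domain, with an applied field that takes two non-zero values and jumps across curves transversal to the boundary. Assaad showed that the passage to the normal state occurs at a single field $H_{C_3}(\kappa)$, and found this field up to $\Oc(\kappa^{1/2})$, provided that every point where the jump meets the boundary carries a bound state. We remove this hypothesis, which turns out to fail whenever the two values have the same sign. For all field values and all angles, we prove that the transition is monotone for large $\kappa$, and we give a two-term formula for $H_{C_3}(\kappa)$ with the optimal remainder $\Oc(\kappa^{-1/3})$. When at least one bound state exists, we obtain a complete expansion. When the field has constant sign, we identify the third term by means of a Dirichlet Schr\"odinger operator on a part of the boundary.
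\end{abstract}

\maketitle

\section{Introduction}

A type-II superconductor becomes normal once the applied magnetic field is strong enough \cite{GP}. For a smooth cross section in a uniform field, and for a large Ginzburg--Landau parameter $\kappa$, this transition is well understood. Helffer and Pan \cite{HP}, building on \cite{HM}, located it up to $\Oc(\kappa^{-1/3})$. Fournais and Helffer \cite{FH06,FH07} proved that it takes place at a single value of the field. Domains with corners were treated in \cite{BD,BF}. For non-uniform fields, monotonicity may fail \cite{FP}.

Assaad \cite{As} studied a piecewise-constant field whose discontinuity curve cuts the boundary. Each intersection point gives rise to a model operator in a half-plane, and the main theorem of \cite{As} requires all of these operators to have an eigenvalue below their essential spectrum. This was verified there only for nearly opposite field values and nearly right angles. Related spectral conditions appear in \cite{As2} and, in three dimensions, in \cite{AG}. The accurate expansions of \cite{AHK,FHKR} concern a Dirichlet boundary or a closed discontinuity curve, where the intersection points play no role. Bound states have since been found for slightly broken magnetic steps \cite{Mi} and for all convex sectors \cite{KS}. To our knowledge, the following two questions have remained open.
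\begin{itemize}
\item \emph{Question 1.} Is the transition monotone for all field values and all angles?
\item \emph{Question 2.} What comes after the leading term of the critical field?
\end{itemize}

\subsection{The functional and the assumptions}
Let $\Om\subset\R^2$ be bounded, smooth and simply connected. The Ginzburg--Landau energy is
\[
\mathcal E_{\kappa,H}(\psi,\Ab)=\int_\Om\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+\kappa^2H^2|\curl\Ab-B_0|^2\Big)dx .
\]
Here $\psi\in H^1(\Om;\mathbb C)$, and $\Ab$ lies in the space $H^1_{\rm div}(\Om)$ of divergence-free $H^1$ fields tangent to $\partial\Om$. The geometric setting is that of \cite[Assumption 1.1]{As}.

\begin{assumption}\label{ass}
The set $\Gamma$ is a non-empty finite union of disjoint smooth simple arcs. Each arc lies in $\Om$ except for its two end points, where it meets $\partial\Om$ transversally. The set $\Om\setminus\Gamma$ is the union of two disjoint open sets $\Om_1,\Om_2$ with $\partial\Om_1\cap\partial\Om_2=\Gamma$, and
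\[
B_0=\mathbf 1_{\Om_1}+a\mathbf 1_{\Om_2},\qquad a\in[-1,1)\setminus\{0\}.
\]
\end{assumption}

Write $\Gamma\cap\partial\Om=\{\pp_1,\dots,\pp_n\}$, and let $\alpha_j\in(0,\pi)$ be the angle of $\Om_1$ at $\pp_j$. The set
\[
\Sigma=\partial\Om\cap\partial\Om_2
\]
is a finite union of disjoint closed arcs whose end points are the $\pp_j$. We denote by $k$ the curvature of $\partial\Om$, positive for a disc, and we put $\km=\max_\Sigma k$.

\subsection{Critical fields}
Let $\Fb\in H^1_{\rm div}(\Om)$ be the field with $\curl\Fb=B_0$. The pair $(0,\Fb)$ is the normal state. For $b\ge0$ set
\[
Q_b(u)=\int_\Om|(\nabla-ib\Fb)u|^2dx,\qquad \lambda(b)=\inf\{Q_b(u):u\in H^1(\Om),\ \|u\|=1\}.
\]
Following \cite{FH06,As}, let $\underline H_{C_3}(\kappa)$ be the infimum of those $H$ for which $(0,\Fb)$ is the only minimizer of $\mathcal E_{\kappa,H}$. Let $\overline H_{C_3}(\kappa)$ be the infimum of those $H$ beyond which this is always so. The local fields $\underline H^{\rm loc}_{C_3}(\kappa)$ and $\overline H^{\rm loc}_{C_3}(\kappa)$ are defined in the same way from the condition $\lambda(\kappa H)\ge\kappa^2$.

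\subsection{Main results}
The statements involve the following quantities.
\begin{itemize}
\item $\Theta_0\approx0.59$ is the de Gennes constant, and $C_1\approx 0.254$ and $M=3C_1\sqrt{\Theta_0}$ are the associated constants of Section~\ref{sec:dG}.
\item $\mu(\alpha,a)$ is the bottom of the spectrum of the Neumann magnetic Laplacian in a half-plane, with field $1$ in a sector of opening $\alpha$ adjacent to the boundary and field $a$ elsewhere. One always has $\mu(\alpha,a)\le|a|\Theta_0$. We put $\mu^*=\min_j\mu(\alpha_j,a)$.
\item $\Lambda$ is the real number defined in \eqref{eq:Lambda}. Each point $\pp_j$ whose model operator has the eigenvalue $\mu^*$ contributes the minimum of an explicit quadratic form over the normalized eigenfunctions. If $\mu^*=|a|\Theta_0$, the set $\Sigma$ contributes $-C_1\km$. The number $\Lambda$ is the least of these contributions.
\end{itemize}
Theorem 1.5 of \cite{As} assumes that
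\begin{equation}\label{eq:old}
\mu(\alpha_j,a)<|a|\Theta_0\qquad\text{for every }j.
\end{equation}
It states that the critical fields coincide for large $\kappa$ and equal $\kappa/\mu^*+\Oc(\kappa^{1/2})$. Our main theorem does not need \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there is $\kappa_0>0$ such that the following holds for $\kappa\ge\kappa_0$. The equation $\lambda(\kappa H)=\kappa^2$ has exactly one solution $H=H_{C_3}(\kappa)$. The functional $\mathcal E_{\kappa,H}$ has a critical point other than $(0,\Fb)$ if and only if $H<H_{C_3}(\kappa)$, and the four critical fields all equal $H_{C_3}(\kappa)$. Moreover,
\begin{equation}\label{eq:main}
H_{C_3}(\kappa)=\frac\kappa{\mu^*}-\frac{|a|^{1/2}\Lambda}{(\mu^*)^{3/2}}+\Oc(\kappa^{-1/3}),\qquad\kappa\to+\infty .
\end{equation}
\end{theorem}

One bound state is enough to expand the critical field to all orders.

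\begin{theorem}\label{thm:full}
Suppose in addition that $\mu^*<|a|\Theta_0$. This holds for every choice of the angles if $a=-1$. Then there are real numbers $\eta_1,\eta_2,\dots$ such that, for every $L\ge1$,
\[
H_{C_3}(\kappa)=\frac\kappa{\mu^*}-\frac{|a|^{1/2}\Lambda}{(\mu^*)^{3/2}}+\sum_{l=1}^{L-1}\eta_l\kappa^{-l}+\Oc(\kappa^{-L}).
\]
\end{theorem}

For a field of constant sign, \eqref{eq:old} is never satisfied, and the critical field is governed by the curvature of $\Sigma$. For $\omega>0$, let $E(\omega)$ be the lowest eigenvalue of
\[
-M\frac{d^2}{d\sigma^2}+\omega C_1\big(\km-k(\sigma)\big)\qquad\text{in }L^2(\Sigma),
\]
where $\sigma$ is the arc length and Dirichlet conditions are imposed at the points $\pp_j$.

\begin{theorem}\label{thm:pos}
Suppose that Assumption~\ref{ass} holds with $0<a<1$. Then $\mu(\alpha,a)=a\Theta_0$ for every $\alpha\in(0,\pi)$, $\Lambda=-C_1\km$, and
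\[
H_{C_3}(\kappa)=\frac\kappa{a\Theta_0}+\frac{C_1\km}{a\Theta_0^{3/2}}-\frac{E(\kappa/\sqrt{\Theta_0})}{a\Theta_0\,\kappa}+\Oc(\kappa^{-2/3}).
\]
\end{theorem}

\begin{rem}[Optimality]
Suppose that $k|_\Sigma$ is maximal only at end points of $\Sigma$, and that the least value $k_1$ of $|k'|$ at these points is positive. This happens when $\Om$ is a non-circular ellipse, $\Gamma$ is a chord, and $\Sigma$ contains no vertex. Rescaling $\sigma$ by $\omega^{-1/3}$ gives $E(\omega)\sim z_1M^{1/3}(C_1k_1\omega)^{2/3}$, where $-z_1$ is the first zero of the Airy function. The third term in Theorem~\ref{thm:pos} is then asymptotic to
\[
-3^{1/3}z_1C_1k_1^{2/3}\,a^{-1}\Theta_0^{-7/6}\,\kappa^{-1/3}.
\]
Hence the remainder in \eqref{eq:main} cannot be replaced by $o(\kappa^{-1/3})$.
\end{rem}

For $-1<a<0$ we do not determine the angles for which $\mu(\alpha,a)<|a|\Theta_0$, nor whether $|a|\Theta_0$ can be an eigenvalue of the model operator. Theorem~\ref{thm:main} covers all of these possibilities.

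\subsection{Heuristic considerations and outline of the approach}
The monotonicity argument of \cite{FH07}, also used in \cite{As}, needs a gauge in which the potential vanishes where the ground state concentrates. A closed loop would obstruct such a gauge. We show that the ground state always concentrates on $\Sigma$, which contains no loop. The delicate value is $a=-1$, where the model energies along $\partial\Om$ and $\Gamma$ are all equal. There we prove that every angle produces a bound state, by a variational argument of the type used in \cite{GJ}.

The main difficulty in \eqref{eq:main} is the case $\mu^*=|a|\Theta_0$. No spectral gap is available, and the model operator may have a resonance or an eigenvalue at the threshold. We complete the form domain to a space on which the threshold form is Fredholm. We then show that its null vectors are multiples of the boundary mode, up to exponentially small terms. This yields the inequality of Proposition~\ref{prop:quarter}, whose exponent $1/4$ produces the remainder in \eqref{eq:main}.

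For $a>0$, bound states are excluded by an integration by parts that is a linear version of the cost function method of Correggi and Rougerie \cite{CR}. That a non-resonant singular point acts as a Dirichlet condition is known for Robin Laplacians on polygons \cite{KOP}. Theorem~\ref{thm:full} is an analogue of the corner expansions of \cite{BD,BF}. The non-linear step follows the scheme of \cite{FH06,BF,As}.

\subsection{Notation and organization of the paper}
Norms without a subscript are $L^2$ norms, and $\langle y\rangle=(1+|y|^2)^{1/2}$. The positive constants $c$, $C$, $\delta$ may change from line to line. Points of the half-plane $\Pi=\R\times\R_+$ are written $y=(s,t)$, the polar angle is $\theta\in[0,\pi]$, and $B_R^+=\Pi\cap\{|y|<R\}$. A quadratic form and its polarization are denoted by the same letter.

Section~\ref{sec:models} treats the translation invariant models, and Section~\ref{sec:half} the step in the half-plane. The asymptotics of $\lambda(b)$ are derived in Section~\ref{sec:lin}, and its monotonicity in Section~\ref{sec:mon}. Section~\ref{sec:GL} completes the proofs.

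\section{Some model operators}\label{sec:models}

\subsection{Operators with a constant magnetic field}\label{sec:dG}
Let $\mathfrak h(\xi)=-\partial_t^2+(t-\xi)^2$ on $\R_+$, with the Neumann condition, and let $\mu_1(\xi)$ be its lowest eigenvalue. We use the following facts from \cite[Section 3.2]{FH10}. The function $\mu_1$ has a unique minimum $\Theta_0<1$, which is non-degenerate and attained at $\xi_0=\sqrt{\Theta_0}$. It tends to $+\infty$ at $-\infty$ and to $1$ at $+\infty$. The positive normalized ground state $\varphi$ of $\mathfrak h(\xi_0)$ is a Schwartz function. With $\hat t=t-\xi_0$ and $C_1=\varphi(0)^2/3$,
\begin{equation}\label{eq:mom}
\int_0^\infty\hat t\varphi^2dt=0,\qquad\int_0^\infty\hat t^{\,3}\varphi^2dt=\frac{C_1}2,\qquad M:=\tfrac12\mu_1''(\xi_0)=3C_1\xi_0 .
\end{equation}
Let $\varphi_1\perp\varphi$ be the Schwartz solution of $(\mathfrak h(\xi_0)-\Theta_0)\varphi_1=2i\hat t\varphi$. Second order perturbation theory gives
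\begin{equation}\label{eq:M}
M=1+2i\int_0^\infty\hat t\varphi_1\varphi\,dt .
\end{equation}

On $\Pi$ put $X=\partial_s+i\hat t$. Let $\D_0=\{u\in L^2(\Pi):Xu,\partial_tu\in L^2(\Pi)\}$, with its natural norm, and
\[
h_0(u)=\|Xu\|^2+\|\partial_tu\|^2-\Theta_0\|u\|^2\ge0 .
\]
For $f,\tilde f\in H^1(\R)$ and $r\in\D_0$, the equation for $\varphi$ and an integration by parts in $s$ give
\begin{equation}\label{eq:h0}
h_0(f\varphi,\tilde f\varphi+r)=\int_\R f'\overline{\tilde f'}\,ds+\int_\Pi f'\varphi\,\overline{(Xr+i\hat tr)}\,dy .
\end{equation}

\begin{lemma}\label{lem:flat}
Let $u\in\D_0$, $f=\int_0^\infty u\varphi\,dt$ and $r=u-f\varphi$. Then $\|f'\|^2+\|r\|_{\D_0}^2\le Ch_0(u)$.
\end{lemma}

\begin{proof}
After a Fourier transform in $s$, the fibre at frequency $\zeta$ is $\mathfrak h(\xi_0-\zeta)-\Theta_0$. We claim that its form at $\hat u=\hat f\varphi+\hat r$ is at least $c(\zeta^2|\hat f|^2+\|\hat r\|^2)$.

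For $|\zeta|\le1$, write $\hat u=f_1\varphi_\zeta+r_1$, where $\varphi_\zeta$ is the ground state of the fibre and $r_1\perp\varphi_\zeta$. The form is at least $c(\zeta^2|f_1|^2+\|r_1\|^2)$. The claim follows because $\|\varphi_\zeta-\varphi\|\le C|\zeta|$.

For $|\zeta|\ge1$ the fibre is bounded below by a positive constant. Its form therefore controls $\|\hat u\|^2+\|(\zeta+\hat t)\hat u\|^2$. The claim follows because $|\zeta\hat f|\le\|(\zeta+\hat t)\hat u\|+C\|\hat u\|$.

Thus $\|f'\|^2+\|r\|^2\le Ch_0(u)$. Finally, $h_0(r)\le2h_0(u)+2h_0(f\varphi)=2h_0(u)+2\|f'\|^2$.
\end{proof}

\begin{lemma}\label{lem:Psi}
The function $\Psi(t)=2\int_t^\infty(t'-\xi_0)\varphi(t')^2dt'$ satisfies $\Psi(0)=0$, $\Psi>0$ on $(0,\infty)$, and $\Psi<\varphi^2$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, $\Psi$ vanishes at $0$ and at $\infty$. It increases on $(0,\xi_0)$ and decreases afterwards, so it is positive. Put $\phi=\varphi'+\hat t\varphi$. Then $(e^{-\hat t^2/2}\phi)'=(1-\Theta_0)e^{-\hat t^2/2}\varphi>0$, and $e^{-\hat t^2/2}\phi$ tends to $0$ at infinity. Hence $\phi<0$, and $(\varphi^2-\Psi)'=2\varphi\phi<0$. Since $\varphi^2-\Psi$ tends to $0$, it is positive.
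\end{proof}

\subsection{An operator with a step field in the plane}
Let $\beta_a$ be the bottom of the spectrum of the magnetic Laplacian in $\R^2$ whose field is $1$ on a half-plane and $a$ on its complement. By \cite{HPRS,AKP,AK}, $\beta_a=a$ for $0<a<1$, $|a|\Theta_0<\beta_a<|a|$ for $-1<a<0$, and $\beta_{-1}=\Theta_0$. Hence
\begin{equation}\label{eq:Th1}
\Theta_1:=\frac{\min(\Theta_0,\beta_a)}{|a|}\in[\Theta_0,1],\qquad\text{and}\qquad\Theta_1>\Theta_0\ \text{ if }a\ne-1 .
\end{equation}

\section{The operator with a step field in the half-plane}\label{sec:half}

It is convenient to divide the field by $a$. Fix $\alpha\in(0,\pi)$ and put
\[
m=-\cot\alpha,\qquad\gamma=\frac1a-1,\qquad A=\gamma\min(s-mt,0),\qquad Y=\partial_t-iA .
\]
The pair $(X,Y)$ corresponds to the field $1/a$ in the sector $S=\Pi\cap\{s<mt\}$, of opening $\alpha$, and to the field $1$ elsewhere. Let $\D=\{u\in L^2(\Pi):Xu,Yu\in L^2(\Pi)\}$, with its natural norm. The space $C_c^\infty(\overline\Pi)$ is dense in $\D$. Set
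\[
q(u)=\|Xu\|^2+\|Yu\|^2,\qquad h(u)=q(u)-\Theta_0\|u\|^2 ,
\]
and let $\Hc$ be the operator associated with $q$. By scaling, reflection, complex conjugation and a change of gauge,
\[
e:=\inf\operatorname{sp}\Hc=\mu(\alpha,a)/|a| .
\]
By \cite[Theorem 3.1]{As}, the essential spectrum of $\Hc$ starts at $\Theta_0$.

\subsection{Opposite fields and fields of constant sign}

\begin{proposition}\label{prop:minus}
If $a=-1$, then $e<\Theta_0$ for every $\alpha\in(0,\pi)$.
\end{proposition}

\begin{proof}
We realize the model in $P=\{x_1>x_2\cot\alpha\}$ with the potential $(\xi_0-|x_2|,0)$, and keep the letter $h$. The function $\Phi(x_2)=\varphi(|x_2|)$ is $C^2$ and solves $\Phi''=((|x_2|-\xi_0)^2-\Theta_0)\Phi$. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $u_L=\chi(x_1/L)\Phi(x_2)$,
\[
h(u_L)=\Oc(L^{-1})+\int_\R(\Phi\Phi')'(x_2)\Big(\int_{x_2\cot\alpha}^\infty\chi(x_1/L)^2dx_1\Big)dx_2 .
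\]
For $x_2\cot\alpha\le L$ the inner integral equals $C_L-x_2\cot\alpha$, with $C_L$ a constant. For the other values of $x_2$ it differs from this expression by at most $|x_2\cot\alpha|$. Since $\int(\Phi\Phi')'=0$ and $\int x_2(\Phi\Phi')'=-\int\Phi\Phi'=0$, we get $h(u_L)\to0$.

On the other hand, for $v\in C_c^\infty(\overline P)$ and large $L$, Green's formula gives
\[
h(u_L,v)=\int_{\partial P}\big(i\,\mathbf n_1(|x_2|-\xi_0)\Phi+\mathbf n_2\Phi'\big)\,\overline v ,
\]
where $\mathbf n$ is the outer normal. Since $\mathbf n_1\neq0$, we can choose $v$ so that this number, which does not depend on $L$, is non-zero. If $h$ were non-negative, we would have $|h(u_L,v)|^2\le h(u_L)h(v)\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:plus}
If $0<a<1$, then for every $R>0$ there is $c_R>0$ such that $h(u)\ge c_R\|u\|^2_{L^2(B_R^+)}$ for all $u\in\D$. In particular $e=\Theta_0$.
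\end{proposition}

\begin{proof}
We may take $u\in C_c^\infty(\overline\Pi)$ and write $u=\varphi v$. Put $j_1=\im(\bar v\partial_sv)$ and $j_2=\im(\bar vYv)$. The equation for $\varphi$ gives
\[
h(u)=\int_\Pi\varphi^2\big(|\partial_sv|^2+|Yv|^2\big)-\int_\Pi\Psi'j_1 .
\]
Since $\Psi(0)=0$ and $\int\Psi\,\partial_sj_2=0$, the last term, with its sign, equals $\int\Psi(\partial_tj_1-\partial_sj_2)$. Moreover
\[
\partial_tj_1-\partial_sj_2=-2\im\big(\overline{\partial_sv}\,Yv\big)+\gamma\mathbf 1_S|v|^2 .
\]
By Lemma~\ref{lem:Psi} and the diamagnetic inequality,
\[
h(u)\ge\int_\Pi(\varphi^2-\Psi)\big|\nabla|v|\big|^2+\gamma\int_S\Psi|v|^2 .
\]
Here $\gamma>0$. Poincar\'e's inequality in $B_R^+$ completes the proof.
\end{proof}

\subsection{The bottom of the essential spectrum}\label{sec:thr}
\emph{In this subsection we assume that $e=\Theta_0$}, that is, $h\ge0$. Then $a\ne-1$ by Proposition~\ref{prop:minus}, and so $\Theta_1>\Theta_0$.

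For every $\theta_1>0$ there is $C$ such that
\begin{equation}\label{eq:sector}
q(u)\ge(\Theta_1-CR^{-2})\|u\|^2\qquad\text{if }\supp u\subset\{|y|\ge R,\ \theta\ge\theta_1\}.
\end{equation}
Indeed, an angular partition of unity splits $u$ into a piece supported in $\overline S$ and a piece vanishing near $\partial\Pi$. The IMS localization error is $CR^{-2}$. The two pieces have energy quotients at least $\Theta_0/|a|$ and $\beta_a/|a|$, respectively.

A \emph{splitting} of a function $w$ on $\Pi$ is a representation
\[
w=f(s)\varphi(t)+r,\qquad f\in H^1_{\rm loc}(\R),\quad f=0\text{ on }\R_-,\quad f'\in L^2(\R),\quad r\in\D .
\]
Let $\V$ be the space of functions that have a splitting, with
\[
\|w\|_\V^2=\inf\big(\|f'\|^2+\|r\|_\D^2\big),
\]
the infimum being taken over all splittings. This is a Hilbert space in which $\D$ is dense, and $\|w\|_\V\le\|w\|_\D$. Since $|f(s)|\le\sqrt s\,\|f'\|$, the restriction map $\V\to L^2(B_R^+)$ is compact.

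On $\{s\ge0\}\cap\supp A$ we have $s+|A|\le Ct$, so that a Schwartz function of $t$ decays there faster than any power of $|y|$. Hence, if $\phi$ is a fixed Schwartz function and $g\in H^1(\R)$ vanishes on $\R_-$,
\begin{equation}\label{eq:junction}
|h(g\phi,w)-h_0(g\phi,w)|\le C\|\langle s\rangle^{-2}g\|\,\|w\|_\V\qquad(w\in\D).
\end{equation}
Together with \eqref{eq:h0}, this shows that $h$ extends to a bounded non-negative form on $\V$.

Let $\theta_0=\min(\pi-\alpha,\pi/2)$. For large $R$, take a partition of unity $\chi_0^2+\chi_1^2+\chi_2^2=1$ made of products of radial and angular cut-offs, such that $|\nabla\chi_l|\le C/R$ and
\[
\supp\chi_0\subset\{|y|\le2R\},\quad\supp\chi_1\subset\{|y|\ge R,\ \theta\ge\tfrac13\theta_0\},\quad\supp\chi_2\subset\{|y|\ge R,\ \theta\le\tfrac23\theta_0\}.
\]
Outside $B_{2R}^+$, the gradients are supported in $\mathcal C=\{\frac13\theta_0\le\theta\le\frac23\theta_0\}$. Note that $A=0$ on $\supp\chi_2$ and $\partial_t\chi_2=0$ on $\partial\Pi$. Define
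\[
f_w=\int_0^\infty\chi_2w\,\varphi\,dt,\qquad r_w=w-f_w\varphi,\qquad[w]=\|f_w'\|+\|r_w\|_\D .
\]

\begin{lemma}\label{lem:garding}
For a fixed, sufficiently large $R$ and all $w\in\V$,
\begin{equation}\label{eq:garding}
\|w\|_\V^2\le[w]^2\le C\big(h(w)+\|w\|^2_{L^2(B_{2R}^+)}\big)\le C'\|w\|_\V^2 .
\end{equation}
\end{lemma}

\begin{proof}
Only the middle inequality needs proof, and by density we may take $w\in\D$. Write $\chi_2w=f_w\varphi+r$, and put
\[
Z=\|\chi_0w\|_\D^2+\|\chi_1w\|_\D^2+\|f_w'\|^2+\|r\|_{\D_0}^2 .
\]
The IMS formula, \eqref{eq:sector} and Lemma~\ref{lem:flat} give
\[
cZ\le h(w)+C\|w\|^2_{L^2(B_{2R}^+)}+CR^{-2}\|w\|^2_{L^2(\mathcal C\setminus B_{2R}^+)},
\]
with constants independent of $R$. On $\mathcal C\setminus B^+_{2R}$ we have $|w|^2\le|\chi_1w|^2+2|r|^2+2s\varphi^2\|f_w'\|^2$, and $s\varphi^2$ is integrable over $\mathcal C$. The last term is therefore at most $CR^{-2}Z$, and it can be absorbed for large $R$. Finally,
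\[
r_w=\chi_0^2w+\chi_1^2w+\chi_2r+(\chi_2-1)f_w\varphi ,
\]
and $0\le s\le C_R(1+t)$ on the support of the last term. Hence $\|r_w\|_\D^2\le C_RZ$.
\end{proof}

By \eqref{eq:garding}, the operator representing $h$ on $\V$ is a compact perturbation of an invertible one. Its kernel
\[
\Nc=\{z\in\V:h(z,\cdot)=0\}
\]
is thus finite dimensional, and
\begin{equation}\label{eq:fred}
\dist_\V(w,\Nc)^2\le Ch(w)\qquad(w\in\V).
\end{equation}

\begin{lemma}\label{lem:decay}
There are $\delta>0$ and a linear functional $\mathsf c$ on $\Nc$ such that, for all $z\in\Nc$,
\[
e^{\delta\langle y\rangle}\big(z-\mathsf c(z)\chi_2\varphi\big)\in\D\qquad\text{and}\qquad f_z-\mathsf c(z)\in L^2(\R_+).
\]
In particular, $\K:=\ker(\Hc-\Theta_0)$ is the kernel of $\mathsf c$, and its elements decay exponentially.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\eta$ be a cut-off with bounded gradient, supported in $\{|y|\ge R',\theta\ge\theta_0/8\}$ and equal to $1$ in $\{|y|\ge2R',\theta\ge\theta_0/4\}$. The functions $z$, $Xz$, $Yz$ are square integrable on $\supp\eta$. Let $\Phi=\min\big(L,\delta\dist(y,\{\theta\le\theta_0/4\})\big)$. Testing $h(z,\cdot)=0$ with $\eta^2e^{2\Phi}z$ gives
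\[
h(\eta e^\Phi z)=\big\||\nabla(\eta e^\Phi)|\,z\big\|^2\le2\delta^2\|\eta e^\Phi z\|^2+C .
\]
The constant $C$ does not depend on $L$, because $\Phi$ is bounded on $\supp\nabla\eta$ uniformly in $L$. Choose $R'$ large and $\delta$ small, use \eqref{eq:sector}, and let $L\to\infty$. We find that $z$, $Xz$ and $Yz$ decay exponentially, in the $L^2$ sense, in $\{\theta\ge\theta_0/3\}$.

\emph{Step 2.} Write $\chi_2z=f\varphi+r$ with $f=f_z$. By the proof of Lemma~\ref{lem:garding}, $f'\in L^2$ and $r\in\D_0$. Moreover $r(s,\cdot)\perp\varphi$, and both $f$ and $r$ vanish for $s\le0$. For $v\in C_c^\infty(\overline\Pi)$, the identity $h(z,\chi_2v)=0$ reads
\[
h_0(\chi_2z,v)=\langle\Xi,v\rangle,\qquad\Xi=-2\nabla\chi_2\cdot(Xz,Yz)-z\Delta\chi_2 .
\]
By Step 1, $\Xi$ decays exponentially. So does $\Xi_1(s)=\int_s^\infty\!\int_0^\infty\Xi\varphi\,dt\,ds'$ on $\R_+$.

By \eqref{eq:h0}, $h_0(f\varphi+r)=\mathfrak a[(f',r)]$, where
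\[
\mathfrak a[(p,r)]=\|p\|^2+2\re\int_\Pi p\varphi\,\overline{(Xr+i\hat tr)}+h_0(r)
\]
is a bounded form on $L^2(\R_+)\times\D_0$. Derivatives of functions in $C_c^\infty(\R_+)$ are dense in $L^2(\R_+)$. Hence Lemma~\ref{lem:flat} shows that $\mathfrak a$ is coercive on the pairs with $r(s,\cdot)\perp\varphi$. By the same density,
\[
\mathfrak a[(f',r),(p,\tilde r)]=\int_0^\infty\Xi_1\bar p\,ds+\langle\Xi,\tilde r\rangle\qquad\text{for all }(p,\tilde r)\in L^2(\R_+)\times\D_0 .
\]
Take $(p,\tilde r)=\rho^2(f',r)$ with $\rho=e^{\delta\min(|s|,L)}$, and put $Z^2=\|\rho f'\|^2+\|\rho r\|_{\D_0}^2$. Since $|\rho'|\le\delta\rho$, the real part of the left side is $\mathfrak a[(\rho f',\rho r)]+\Oc(\delta)Z^2$. For small $\delta$ we obtain $cZ^2\le CZ$, uniformly in $L$. Thus $f'$ and $r$ decay exponentially in $s$, and $f$ converges exponentially to a limit $\mathsf c(z)$. To conclude, write
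\[
z-\mathsf c(z)\chi_2\varphi=(1-\chi_2^2)z+\chi_2\big((f-\mathsf c(z))\varphi+r\big).
\]
Step 1 applies to the first term, and $|y|\le2s$ on the support of the second.
\end{proof}

The next inequality replaces the missing spectral gap.

\begin{proposition}\label{prop:quarter}
If $w\in\D$ is orthogonal to $\K$ in $L^2(\Pi)$ and $\|w\|_\D\le1$, then $[w]\le Ch(w)^{1/4}$.
\end{proposition}

\begin{proof}
We may assume that $0<h(w)\le1$. By \eqref{eq:fred}, $w=z+v$ with $z\in\Nc$ and $\|v\|_\V\le Ch(w)^{1/2}$. In particular $\|z\|_\V\le C$. Since $\Nc$ is finite dimensional, $\|f_z-\mathsf c(z)\|_{L^2(\R_+)}\le C$. Also $\|f_w\|\le1$ and $|f_v(s)|\le C\sqrt{s\,h(w)}$. Taking the $L^2(0,L)$ norm in
\[
\mathsf c(z)=f_w-(f_z-\mathsf c(z))-f_v
\]
gives $|\mathsf c(z)|\sqrt L\le C+CL\,h(w)^{1/2}$. The choice $L=h(w)^{-1/2}$ yields $|\mathsf c(z)|\le Ch(w)^{1/4}$.

Let $(v_l)$ be a basis of $\K$. These functions decay exponentially, so
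\[
|\langle z,v_l\rangle|=|\langle v,v_l\rangle|\le C\|v\|_\V .
\]
The expression $|\mathsf c(z)|+\sum_l|\langle z,v_l\rangle|$ is a norm on $\Nc$. Hence $\|z\|_\V\le Ch(w)^{1/4}$, and \eqref{eq:garding} concludes the proof.
\end{proof}

\section{The linear problem}\label{sec:lin}

We use the normalized quantities
\[
\ve=(|a|b)^{-1/2},\qquad\nu(\ve)=\ve^2\lambda(b),\qquad e_j=\frac{\mu(\alpha_j,a)}{|a|},\qquad e_*=\min_je_j .
\]
We write $\Hc_j$ and $\Nc_j$ for the objects of Section~\ref{sec:half} with $\alpha=\alpha_j$. The index is dropped from $q$, $h$, $\D$ and $m$.

\subsection{Change of variables}
Let $I_j$ be the arc of $\Sigma$ that ends at $\pp_j$. Let $\sigma$ be the arc length on $\partial\Om$ measured from $\pp_j$ and positive on $I_j$, and let $\tau$ be the distance to $\partial\Om$. By transversality, near $\pp_j$ the curve $\Gamma$ is a graph
\[
\sigma=m\tau+G(\tau),\qquad G\text{ smooth},\quad G(0)=G'(0)=0 .
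\]
Fix $0<\tau_0\ll\sigma_0\ll1$. The charts
\[
U_j=\{-\sigma_0<\sigma-G(\tau)<\tfrac34|I_j|,\ 0\le\tau<\tau_0\}
\]
cover $\Sigma$, and $U_j$ meets $\Gamma$ only along this graph. In $U_j$ the metric is $(1-\tau k)^2d\sigma^2+d\tau^2$. Up to a sign and a Lipschitz change of gauge, the potential $b\Fb$ is
\[
\ve^{-2}\Big[\big(\ve\xi_0-\tau+\tfrac12k\tau^2\big)d\sigma+\gamma\mathbf 1_{\{\sigma<m\tau+G(\tau)\}}\Big(\int_{m\tau+G(\tau)}^\sigma(1-\tau k(\sigma'))\,d\sigma'\Big)d\tau\Big].
\]
Put $\sigma=\ve s+G(\ve t)$ and $\tau=\ve t$. To a function $u$ supported in $U_j$ we associate $w(s,t)=\ve u(x)$, after this change of gauge and, if the sign requires it, complex conjugation. Then
\[
\ve^2Q_b(u)=q_\ve(w):=\int_\Pi\big(J^{-1}|X_\ve w|^2+J|Y_\ve w|^2\big),\qquad\|u\|^2=n_\ve(w):=\int_\Pi J|w|^2 ,
\]
where, with $\tilde k=k(\ve s+G(\ve t))$,
\[
J=1-\ve t\tilde k,\qquad X_\ve=X-\tfrac i2\ve t^2\tilde k,\qquad Y_\ve=\partial_t-G'(\ve t)\partial_s-i\gamma\mathbf 1_S\int_{mt}^sJ(s',t)\,ds' .
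\]

For a bounded real function $\mathsf k(s)$, define
\begin{multline}\label{eq:W}
W[\mathsf k](w)=\int_\Pi\mathsf k\Big(t\big(|Xw|^2-|Yw|^2+e_*|w|^2\big)-t^2\im(\bar wXw)+2tA\im(\bar wYw)\Big)\\
-2G''(0)\int_\Pi t\re\big(\partial_sw\,\overline{Yw}\big).
\end{multline}
Extend $k$ continuously by constants outside $[-\sigma_0,|I_j|]$, so that $k\le\km$ on $\R_+$. Put
\[
W_j=W[k(\pp_j)],\qquad W_\ve=W[k(\ve\,\cdot)].
\]
Let $d=t+|\min(s,0)|$, so that $|A|\le Cd$, and set
\[
\|w\|_*^2=\int_\Pi\langle d\rangle^8\big(|w|^2+|Xw|^2+|Yw|^2\big).
\]
Since $\partial_s=X-i\hat t$, we have $|W_\ve(w,v)|\le C\|w\|_*\|v\|_\D$. For $w$ supported in the rescaled chart, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
q_\ve(w)-e_*n_\ve(w)&=q(w)-e_*\|w\|^2+\ve W_\ve(w)+\Oc(\ve^2)\|w\|_*^2,\\
n_\ve(w)&=\|w\|^2+\Oc(\ve)\|w\|_*^2 .
\end{aligned}
\end{equation}

The space $\K_j=\ker(\Hc_j-e_*)$ is finite dimensional, and its elements decay exponentially. This follows from \cite[Theorems 3.1 and 3.10]{As} if $e_*<\Theta_0$, and from Lemma~\ref{lem:decay} if $e_*=\Theta_0$. Let $\Lambda_j$ be the minimum of $W_j$ over the $L^2$-unit sphere of $\K_j$, with $\Lambda_j=+\infty$ if $\K_j=\{0\}$. We define
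\begin{equation}\label{eq:Lambda}
\Lambda=\begin{cases}\min_j\Lambda_j&\text{if }e_*<\Theta_0,\\ \min\big(-C_1\km,\ \min_j\Lambda_j\big)&\text{if }e_*=\Theta_0 .\end{cases}
\end{equation}

\subsection{Localization of the ground states}

\begin{lemma}\label{lem:agmon}
Let $K=\Sigma$ if $e_*=\Theta_0$, and $K=\{\pp_j:e_j=e_*\}$ otherwise. There are $\delta,C>0$ such that, for small $\ve$, every normalized ground state $u$ of $Q_b$ satisfies
\[
\int_\Om e^{2\delta\dist(x,K)/\ve}\big(|u|^2+\ve^2|(\nabla-ib\Fb)u|^2\big)dx\le C .
\]
\end{lemma}

\begin{proof}
Compactly supported trial functions in \eqref{eq:taylor} show that $\limsup_{\ve\to0}\nu(\ve)\le e_*$.

Next, take a partition of unity subordinate to discs of radius $R_0\ve$, as in \cite[Section 4.2.1]{As}. Each disc is either centred at some $\pp_j$ or meets at most one of $\partial\Om$ and $\Gamma$. The IMS error for $\ve^2Q_b$ is $CR_0^{-2}$. On each disc, after straightening the curves and changing the gauge as in \cite[Section 4.2.3]{As}, the form $\ve^2Q_b$ is bounded below, up to $o(1)$ for fixed $R_0$, by the ground state energy of the tangent model. This energy is $e_j$ at $\pp_j$ and $\Theta_0$ on the rest of $\Sigma$. Everywhere else it is at least $\Theta_1$.

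For the discs that do not meet $K$, these numbers exceed $e_*$. When $e_*=\Theta_0$, this uses Proposition~\ref{prop:minus} and \eqref{eq:Th1}. Fixing $R_0$ large, we find $e'>e_*$ and $R>0$ such that, for small $\ve$,
\[
\ve^2Q_b(v)\ge e'\|v\|^2\qquad\text{if }\dist(\supp v,K)\ge R\ve .
\]
Let $\Phi=\delta\dist(x,K)/\ve$. Let $\eta$ be a cut-off that vanishes where $\dist(x,K)\le R\ve$ and equals $1$ where $\dist(x,K)\ge2R\ve$. The identity
\[
\ve^2Q_b(\eta e^\Phi u)-\nu\|\eta e^\Phi u\|^2=\ve^2\big\||\nabla(\eta e^\Phi)|\,u\big\|^2
\]
gives the result when $2\delta^2<e'-e_*$.
\end{proof}

\subsection{The ground state energy in the presence of a bound state}

\begin{proposition}\label{prop:full}
If $e_*<\Theta_0$, then $\nu(\ve)$ has a complete asymptotic expansion in integer powers of $\ve$, which begins with $e_*+\Lambda\ve$.
\end{proposition}

\begin{proof}
Fix $j$ with $e_j=e_*$. The substitution $w\mapsto J^{-1/2}w$ turns $n_\ve$ into the norm of $L^2(\Pi)$, and $q_\ve$ into a Hermitian form in $(w,Xw,Yw)$. The coefficients of this form are smooth in $\ve$, and each of their $\ve$-derivatives is bounded by a power of $\langle y\rangle$. Let $\sum_l\ve^lq^{(l)}$ be its Taylor series, so that $q^{(0)}=q$.

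Keep these coefficients in $\{|y|\le\ve^{-\rho}\}$ and use those of $q$ elsewhere. For small $\rho>0$ we obtain a form $\hat q_\ve$ on $\D$ with $|\hat q_\ve(w)-q(w)|\le C\ve^{1/2}\|w\|_\D^2$. Let $\hat\Hc_\ve$ be its operator, and fix a small circle around the discrete eigenvalue $e_*$ of $\Hc_j$. For $z$ on this circle, $(\hat\Hc_\ve-z)^{-1}:\D^*\to\D$ is uniformly bounded. The Riesz projection $P_\ve$ has rank $\dim\K_j$, and the circle encloses the lowest eigenvalue $\hat\nu_j$ of $\hat\Hc_\ve$.

Conjugation by $e^{\delta\langle y\rangle}$ changes $q$ by $\Oc(\delta)$ in form norm. Hence, for small $\delta$, the resolvent $(\Hc_j-z)^{-1}$ maps $e^{-\delta\langle y\rangle}\D^*$ to $e^{-\delta\langle y\rangle}\D$, uniformly on the circle. Each $q^{(l)}$ maps $e^{-\delta\langle y\rangle}\D$ to $e^{-\delta'\langle y\rangle}\D^*$ for $\delta'<\delta$. For $v\in\K_j$, the functions
\[
u_0=(e_*-z)^{-1}v,\qquad u_l=-(\Hc_j-z)^{-1}\sum_{i=1}^lq^{(i)}u_{l-i}
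\]
therefore decay exponentially, and
\[
(\hat\Hc_\ve-z)\sum_{l\le L}\ve^lu_l=v+\Oc(\ve^{L+1})\quad\text{in }\D^* .
\]
Integrating over the circle, we see that $P_\ve v$ has a complete expansion in $\D$. It starts with $v$, and its coefficients decay exponentially.

Apply this to an orthonormal basis of $\K_j$ and orthonormalize the images. Then $\hat\nu_j$ is the lowest eigenvalue of a Hermitian matrix that has a complete expansion in powers of $\ve$. Since $q(v,\cdot)=e_*\langle v,\cdot\rangle$ for $v\in\K_j$, first order changes of $v$ contribute only $\Oc(\ve^2)$ to $q-e_*\|\cdot\|^2$. This applies both to $P_\ve$ and to the factor $J^{-1/2}$. By \eqref{eq:taylor}, the matrix is thus $e_*+\ve W_j|_{\K_j}+\Oc(\ve^2)$.

Truncate its expansion at order $L$. By Rellich's theorem \cite[Chapter II, Theorem 6.1]{Ka}, the eigenvalues of a Hermitian polynomial matrix are analytic in $\ve$, and one of these branches is the lowest for all small $\ve>0$. Since $L$ is arbitrary, $\hat\nu_j$ has a complete expansion, beginning with $e_*+\Lambda_j\ve$. The minimum over $j$ has one too.

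Finally, the ground states of $\hat\Hc_\ve$ are $\Oc(\ve^\infty)$ in form norm outside $\{|y|\le\frac12\ve^{-\rho}\}$, by the expansion of $P_\ve v$. By Lemma~\ref{lem:agmon}, the same holds for the ground states of $Q_b$ outside the corresponding neighbourhoods of $K$. Cutting off each of them and using it as a trial state for the other problem gives $\nu=\min_j\hat\nu_j+\Oc(\ve^\infty)$.
\end{proof}

\subsection{The ground state energy at the threshold}
\emph{In this subsection $e_*=\Theta_0$}, so Section~\ref{sec:thr} applies at every $\pp_j$. We put $\mathsf E=\ve^2E(1/\ve)$.

\begin{proposition}\label{prop:thr}
If $e_*=\Theta_0$, then $\nu(\ve)=\Theta_0+\Lambda\ve+\Oc(\ve^{4/3})$. If moreover $\Nc_j=\{0\}$ for all $j$, then
\[
\nu(\ve)=\Theta_0-C_1\km\ve+\mathsf E+\Oc(\ve^{5/3}).
\]
\end{proposition}

The proof uses two lemmas. In both of them, the constants in the conclusions depend on those in the hypotheses.

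\begin{lemma}\label{lem:W}
Let $w=f\varphi+r$ be a splitting with $\|w\|_*\le C$ and $\varpi:=\|f'\|+\|r\|_\D\le C$. Then
\[
W_\ve(w)=-C_1\int_0^\infty k(\ve s)|f|^2ds+\Oc(\varpi),\qquad\|f\|^2=\|w\|^2+\Oc(\varpi).
\]
\end{lemma}

\begin{proof}
The second estimate follows from $\|f\|=\|w-r\|$. Thus $\|f\varphi\|_*\le C$, and
\[
W_\ve(w)-W_\ve(f\varphi)=W_\ve(w,r)+W_\ve(r,f\varphi)=\Oc(\varpi).
\]
In $W_\ve(f\varphi)$, the terms containing $f'$ are $\Oc(\varpi)$. So are those containing $A$, because $s\le Ct$ on their support and $|f(s)|\le\sqrt s\,\varpi$. What remains is $\int k(\ve s)|f|^2ds$ multiplied by
\[
\int_0^\infty\Big(t\big(\hat t^{\,2}\varphi^2-\varphi'^2+\Theta_0\varphi^2\big)-t^2\hat t\varphi^2\Big)dt .
\]
The equation for $\varphi$ gives $\int t\varphi'^2=\frac12\varphi(0)^2-\int t(\hat t^{\,2}-\Theta_0)\varphi^2$. By \eqref{eq:mom}, the factor equals
\[
\int_0^\infty(\hat t^{\,3}-\xi_0^2\hat t)\varphi^2dt-\tfrac12\varphi(0)^2=\tfrac12C_1-\tfrac32C_1=-C_1 .\qedhere
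\]
\end{proof}

Let $\ell=|I_j|/\ve$, and consider the Dirichlet operator
\[
T=-M\partial_s^2+V\quad\text{on }(0,\ell),\qquad V(s)=\ve C_1\big(\km-k(\ve s)\big).
\]
We have $V\ge0$ and $|V'|\le C\ve^2$. By scaling, $T\ge\mathsf E>0$, and $\mathsf E$ is an eigenvalue of $T$ for at least one arc. A trial function of width $\ve^{-2/3}$ next to a zero of $V$ shows that
\begin{equation}\label{eq:E}
\mathsf E\le C\ve^{4/3}.
\end{equation}
Let $\zeta:[0,\ell]\to[0,1]$ be a cut-off with $|\zeta'|\le C$ that vanishes near the end points and equals $1$ on $[1,\ell-1]$.

\begin{lemma}\label{lem:U}
Let $g$ belong to the domain of $T$, with $\|g\|\le C$ and $\|Tg\|\le C\ve^{4/3}$. Put $p=\zeta g'$, extend $g$ and $p$ by zero, and let $U=g\varphi+p\varphi_1$. Then $\|U\|_*\le C$ and $\|g'\|+\|p\varphi_1\|_\D\le C\ve^{2/3}$. For every splitting $w=f\varphi+r$ of a function $w\in\D$,
\[
h(U,w)=M\int g'\overline{f'}\,ds+\Oc(\ve)\big(\|f'\|+\|r\|_\D\big).
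\]
In particular $h(U)=M\|g'\|^2+\Oc(\ve^{5/3})$.
\end{lemma}

\begin{proof}
Integrating by parts on $(0,\ell)$, we get
\[
M\|g'\|^2\le\langle Tg,g\rangle,\qquad\|Tg\|^2\ge M^2\|g''\|^2+2M\re\int V'g'\bar g .
\]
Hence $\|g'\|\le C\ve^{2/3}$ and $\|g''\|_{L^2(0,\ell)}\le C\ve^{4/3}$. By interpolation, $\|g'\|_\infty\le C\ve$. This gives the first two assertions, and also
\[
\|p'\|+\|g'-p\|+\|\langle s\rangle^{-2}g\|+\|\langle s\rangle^{-2}p\|\le C\ve .
\]
By \eqref{eq:junction} we may replace $h$ by $h_0$. Both $\varphi$ and $\varphi_1$ satisfy the Neumann condition, and in the sense of distributions in $s$,
\[
(-X^2-\partial_t^2-\Theta_0)U=-p'(\varphi+2i\hat t\varphi_1)-2i\hat t(g'-p)\varphi-\partial_s\big((g'-p)\varphi+p'\varphi_1\big).
\]
The pairing of the right side with $r$ is $\Oc(\ve)\|r\|_\D$. By \eqref{eq:mom} and \eqref{eq:M}, its pairing with $f\varphi$ is
\[
M\int p\overline{f'}+\int(g'-p)\overline{f'}=M\int g'\overline{f'}+\Oc(\ve)\|f'\| .
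\]
The last assertion is the case $w=U$, $f=g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thr}]
\emph{Step 1: upper bounds.} Let $v\in\K_j$ be a normalized minimizer of $W_j$, cut off to the chart. Since $v$ decays exponentially, $W_\ve(v)=W_j(v)+\Oc(\ve)$. Then \eqref{eq:taylor} gives $\nu\le\Theta_0+\Lambda_j\ve+C\ve^2$.

Next, let $g_0$ be a normalized eigenfunction of $T$ with eigenvalue $\mathsf E$. One half of the arc carries at least half of its mass, and we use the chart based at the corresponding end point. Let $g=\chi(\ve s)g_0$, where $\chi$ equals $1$ on that half and vanishes beyond $\frac23|I_j|$. Then
\[
\tfrac12\le\|g\|^2\le1,\qquad\|Tg\|\le C\ve^{4/3},\qquad\langle Tg,g\rangle=\mathsf E\|g\|^2+\Oc(\ve^2).
\]
Take $U$ as in Lemma~\ref{lem:U}. Cutting it off to $\{t<\tau_0/\ve\}$ costs $\Oc(\ve^\infty)$. By \eqref{eq:taylor} and Lemmas~\ref{lem:W} and~\ref{lem:U},
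\[
q_\ve(U)-\Theta_0n_\ve(U)=(\mathsf E-C_1\km\ve)\|g\|^2+\Oc(\ve^{5/3}),\qquad n_\ve(U)=\|g\|^2+\Oc(\ve^{2/3}).
\]
Therefore
\begin{equation}\label{eq:up}
\nu\le\Theta_0-C_1\km\ve+\mathsf E+C\ve^{5/3}.
\end{equation}
In view of \eqref{eq:E}, both upper bounds of the proposition are proved.

\emph{Step 2: reduction to the charts.} Fix a partition of unity $\sum_{j=0}^n\phi_j^2=1$ on $\overline\Om$, independent of $\ve$, with $\phi_0=0$ near $\Sigma$ and $\supp\phi_j\subset U_j$ for $j\ge1$. Let $u$ be a normalized ground state, and let $w_j$ be the function on $\Pi$ associated with $\phi_ju$. In $U_j$ we have $\dist(x,\Sigma)\ge c\,\ve d$. By Lemma~\ref{lem:agmon}, $\|w_j\|_*\le C$ and $\phi_0u$ is exponentially small. The IMS formula and \eqref{eq:taylor} give
\begin{equation}\label{eq:sum}
\nu-\Theta_0=\sum_{j=1}^n\big(h(w_j)+\ve W_\ve(w_j)\big)+\Oc(\ve^2),\qquad\sum_{j=1}^n\|w_j\|^2=1+\Oc(\ve).
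\end{equation}

\emph{Step 3: the general lower bound.} Write $w_j=v+w$ with $v\in\K_j$ and $w\perp\K_j$. Then $h(w_j)=h(w)$ and $\|w\|_*\le C$. The exponential decay of $v$ gives
\[
W_\ve(v)\ge\Lambda\|v\|^2-C\ve,\qquad|W_\ve(v,w)|\le C[w].
\]
Lemma~\ref{lem:W} gives $W_\ve(w)\ge-C_1\km\|w\|^2-C[w]\ge\Lambda\|w\|^2-C[w]$. By Proposition~\ref{prop:quarter} and Young's inequality,
\[
h(w_j)+\ve W_\ve(w_j)\ge\Lambda\ve\|w_j\|^2+h(w)-C\ve\,h(w)^{1/4}-C\ve^2\ge\Lambda\ve\|w_j\|^2-C\ve^{4/3}.
\]
Inserting this in \eqref{eq:sum} proves the first assertion.

\emph{Step 4: the lower bound when all $\Nc_j$ are trivial.} Now \eqref{eq:garding} and \eqref{eq:fred} give $[w]^2\le Ch(w)$ for all $w\in\V$. Let $w=w_j$ and $f=f_w$, which belongs to $H_0^1(0,\ell)$. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:V}
h(w)+\ve W_\ve(w)=h(w)+\int V|f|^2-C_1\km\ve\|w\|^2+\Oc(\ve[w]).
\end{equation}
Summing over $j$ and using \eqref{eq:E}, \eqref{eq:up} and \eqref{eq:sum}, we get $\sum_j\big(c[w_j]^2-C\ve[w_j]\big)\le C\ve^{4/3}$. Hence $[w_j]\le C\ve^{2/3}$.

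Put $g=\mathsf E\,T^{-1}f$. Then $\|g\|\le\|f\|$ and $Tg=\mathsf Ef$, so Lemma~\ref{lem:U} applies. We expand the inequality $h(w-U)+\int V|f-g|^2\ge0$ and obtain
\begin{align*}
h(w)+\int V|f|^2&\ge2\re\langle Tg,f\rangle-\langle Tg,g\rangle-C\ve^{5/3}\\
&\ge\mathsf E\|f\|^2-C\ve^{5/3}\ \ge\ \mathsf E\|w\|^2-C'\ve^{5/3}.
\end{align*}
Together with \eqref{eq:V} and \eqref{eq:sum}, this proves the second assertion.
\end{proof}

Propositions~\ref{prop:full} and~\ref{prop:thr} show that, under Assumption~\ref{ass} alone,
\begin{equation}\label{eq:lambda}
\lambda(b)=\mu^*b+\Lambda\sqrt{|a|b}+\Oc(b^{1/3}),\qquad b\to+\infty .
\end{equation}

\section{Monotonicity of $\lambda(b)$}\label{sec:mon}

\begin{lemma}\label{lem:gauge}
There is a Lipschitz function $\phi$ on $\overline\Om$ such that $\Fb_{\rm g}=\Fb+\nabla\phi$ satisfies $|\Fb_{\rm g}(x)|\le C\dist(x,\Sigma)$ almost everywhere in $\Om$.
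\end{lemma}

\begin{proof}
The field $\Fb$ is bounded \cite[Theorem C.1]{As}. Since $\Sigma\ne\partial\Om$, its arcs have disjoint neighbourhoods in $\overline\Om$ that are rectangles in positively oriented boundary coordinates $(\sigma,\tau)$. On each rectangle, the one-form
\[
\tilde\Fb=-\Big(\int_0^\tau B_0(\sigma,\tau')\big(1-\tau'k(\sigma)\big)d\tau'\Big)d\sigma
\]
is $\Oc(\tau)$ and has curl $B_0$ in the sense of distributions. The bounded field $\tilde\Fb-\Fb$ is therefore the gradient of a Lipschitz function on the rectangle. We obtain $\phi$ by multiplying these functions by cut-offs equal to $1$ near $\Sigma$.
\end{proof}

\begin{proposition}\label{prop:mon}
There is $b_0>0$ such that $\lambda$ is strictly increasing on $[b_0,+\infty)$.
\end{proposition}

\begin{proof}
We argue as in \cite{FH07}, in the gauge of Lemma~\ref{lem:gauge}. Let $u$ be a normalized ground state at $b$. The set $K$ of Lemma~\ref{lem:agmon} is contained in $\Sigma$, so $\|\Fb_{\rm g}u\|^2\le C/b$. The function $b'\mapsto\|(\nabla-ib'\Fb_{\rm g})u\|^2$ is a quadratic polynomial with leading coefficient $\|\Fb_{\rm g}u\|^2$. If $D$ is its derivative at $b$, the min-max principle gives
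\[
\lambda(b+\delta)\le\lambda(b)+D\delta+C\delta^2/b\qquad\text{for all }\delta\ge-b .
\]
Taking $\delta=b^{2/3}$ and using \eqref{eq:lambda}, we find $D\ge\mu^*-Cb^{-1/3}$. Here $\mu^*>0$, since $e_*$ is either $\Theta_0$ or an eigenvalue of a magnetic Laplacian with non-zero field. Taking then $-1\le\delta<0$, we find $\lambda(b+\delta)<\lambda(b)$ for all large $b$.
\end{proof}

The function $\lambda$ is continuous and tends to infinity. Consequently, when $\kappa^2>\max_{[0,b_0]}\lambda$, the equation $\lambda(\kappa H)=\kappa^2$ has exactly one solution $H_{C_3}(\kappa)$, and
\begin{equation}\label{eq:iff}
\lambda(\kappa H)<\kappa^2\iff H<H_{C_3}(\kappa).
\end{equation}

\section{Equality of global and local fields}\label{sec:GL}

\begin{proposition}\label{prop:GL}
For large $\kappa$ and $H\ge H_{C_3}(\kappa)$, the only critical point of $\mathcal E_{\kappa,H}$ is $(0,\Fb)$.
\end{proposition}

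\begin{proof}
Let $(\psi,\Ab)$ be a critical point. Put $\ab=\kappa H(\Ab-\Fb)$, $\nabla_\Ab=\nabla-i\kappa H\Ab$ and $\mathbf j=\im(\bar\psi\nabla_\Ab\psi)$. Testing the Euler--Lagrange equations with $\psi$ and with $\ab$ gives
\[
\|\nabla_\Ab\psi\|^2+\kappa^2\|\psi\|_4^4=\kappa^2\|\psi\|^2,\qquad\|\curl\ab\|^2=\int_\Om\ab\cdot\mathbf j .
\]
The first identity implies $\|\psi\|_4^2\le\|\psi\|\le C$. The curl--div estimate \cite[Proposition D.2.1]{FH10} and Sobolev's inequality give $\|\ab\|_4\le C\|\curl\ab\|$. The second identity then yields
\begin{equation}\label{eq:a}
\|\ab\|_4+\|\curl\ab\|\le C\kappa\|\psi\|_4\|\psi\| .
\end{equation}
If $\psi=0$, it follows that $\Ab=\Fb$. Suppose that $\psi\neq0$. By \eqref{eq:iff} and \eqref{eq:a},
\begin{align*}
0\le Q_{\kappa H}(\psi)-\kappa^2\|\psi\|^2&=-\kappa^2\|\psi\|_4^4+2\|\curl\ab\|^2+\|\ab\psi\|^2\\
&\le-\kappa^2\|\psi\|_4^4+C\kappa^2\|\psi\|_4^2\|\psi\|^2 .
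\end{align*}
Hence
\begin{equation}\label{eq:spread}
\|\psi\|_4^2\le C\|\psi\|^2 .
\end{equation}

We show that $\psi$ is too concentrated for this to hold. Since $\mu^*\le|a|\Theta_0<|a|$, formula \eqref{eq:lambda} gives $|a|\kappa H\ge(1+c)\kappa^2$ for large $\kappa$. Let $\chi$ vanish within distance $\kappa^{-1/2}$ of $\partial\Om\cup\Gamma$, equal $1$ beyond distance $2\kappa^{-1/2}$, and satisfy $0\le\chi\le1$ and $|\nabla\chi|^2\le C\kappa$. The inequality
\[
\|\nabla_\Ab v\|^2\ge\pm\kappa H\int(\curl\Ab)|v|^2\qquad(v\in H^1_0)
\]
can be applied to $\chi\psi$ in $\Om_1$ and in $\Om_2$ separately. Testing the equation for $\psi$ with $\chi^2\psi$, we obtain
\[
|a|\kappa H\|\chi\psi\|^2-\|\curl\ab\|\,\|\psi\|_4^2\le\|\nabla_\Ab(\chi\psi)\|^2\le\kappa^2\|\chi\psi\|^2+C\kappa\|\psi\|^2 .
\]
By \eqref{eq:a}, $\|\curl\ab\|\,\|\psi\|_4^2\le C\kappa\|\psi\|^2$. Thus $\|\chi\psi\|^2\le C\kappa^{-1}\|\psi\|^2$. The set $\{\chi\ne1\}$ has area $\Oc(\kappa^{-1/2})$, so H\"older's inequality gives $\|\psi\|^2\le C\kappa^{-1/4}\|\psi\|_4^2$. This contradicts \eqref{eq:spread} for large $\kappa$.
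\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness of $H_{C_3}(\kappa)$ were proved in Section~\ref{sec:mon}. Let $H<H_{C_3}(\kappa)$, and let $u$ be a ground state of $Q_{\kappa H}$. By \eqref{eq:iff}, $\mathcal E_{\kappa,H}(\delta u,\Fb)<0$ for small $\delta>0$. Minimizers exist by the direct method, and they are therefore non-trivial. Together with Proposition~\ref{prop:GL} and \eqref{eq:iff}, this proves the assertions on critical points and critical fields.

Put $\omega=\sqrt{|a|\kappa H_{C_3}(\kappa)}$. By \eqref{eq:lambda},
\[
\kappa^2=e_*\omega^2+\Lambda\omega+\Oc(\omega^{2/3}).
\]
Hence $\omega=\kappa/\sqrt{e_*}+\Oc(1)$, and then $\omega^2=\kappa^2/e_*-\Lambda e_*^{-3/2}\kappa+\Oc(\kappa^{2/3})$. Dividing by $|a|\kappa$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The statement about $a=-1$ is Proposition~\ref{prop:minus}. With $\ve=1/\omega$, the equation for $H_{C_3}$ reads $\kappa^{-1}=\ve\,\nu(\ve)^{-1/2}$. By Proposition~\ref{prop:full}, the right side has a complete expansion in powers of $\ve$, with a non-zero linear term. Inverting its truncations gives a complete expansion of $\ve$ in powers of $\kappa^{-1}$, and hence one of $H_{C_3}=(|a|\kappa\ve^2)^{-1}$. The first two terms are those of \eqref{eq:main}.
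\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Proposition~\ref{prop:plus}, $\mu(\alpha,a)=a\Theta_0$ for all $\alpha$. The inequality of that proposition extends to $\V$ by density, so $\Nc_j=\{0\}$ for all $j$. In particular $\Lambda=-C_1\km$. The second part of Proposition~\ref{prop:thr} gives
\[
\kappa^2=\Theta_0\omega^2-C_1\km\omega+E(\omega)+\Oc(\omega^{1/3}),\qquad\omega=\kappa/\sqrt{\Theta_0}+\Oc(1).
\]
Both terms of the operator defining $E$ are non-negative. Hence
\[
E(\omega)=\big(1+\Oc(\kappa^{-1})\big)E(\kappa/\sqrt{\Theta_0})=E(\kappa/\sqrt{\Theta_0})+\Oc(\kappa^{-1/3}),
\]
where we used \eqref{eq:E}. It remains to solve for $H_{C_3}=\omega^2/(a\kappa)$.
\end{proof}

\end{document}
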